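# Limit Laws for Polynomial VASS MDPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A VASS MDP is a finite Markov decision process whose transitions add integer vectors to counters. A computation stops when a counter becomes negative. Let $f_\theta(n)$ be the least number of steps within which a computation started with all counters equal to $n$ stops with probability at least $\theta$, under every strategy. We show that for a strongly connected VASS MDP either $f_\theta(n)\ge 2^{\Omega(n)}$, or $f_\theta(n)\sim\gamma(\theta)n^k$ for every $\theta\in(0,1)$. The integer $k$ is computable in polynomial time, and the function $\gamma$ is positive, continuous and computable. For an arbitrary VASS MDP, the largest probability of running for more than $xn^k$ steps converges weakly to a function that can be effectively approximated. Exact asymptotics then hold for all but countably many $\theta$, and exceptions do occur. Analogous results hold for counter and transition complexity.

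## 1 Introduction

**Probabilistic Programs & VASS:** Vector addition systems with states (VASS) are used to over-approximate programs with unbounded integer variables. If the program also makes random choices, the abstraction is a Markov decision process over a VASS (VASS MDP). Upper bounds on its running time carry over to the program.

**Termination Complexity:** The expected running time is often infinite even for simple programs. Ajdarów and Kučera [3] therefore introduced *asymptotic estimates*, which bound the running time with probability tending to one. Ajdarów [1, 2] related them to the *failure time*, a worst-case quantile of the running time. These estimates ignore factors $n^{\varepsilon}$. They cannot distinguish $n^2$ from $n^2\log n$, nor the median from the 99th percentile.

**Our Setting:** We ask for the exact first-order asymptotics of the failure time under demonic non-determinism.

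**Example 1.** Let one counter perform a symmetric random walk from $n$. The reflection principle gives $f_\theta(n)\sim \Phi^{-1}(1-\theta/2)^{-2}\,n^2$, where $\Phi$ is the standard normal distribution function. In a general VASS MDP such walks are controlled and nested, and they run on many different time scales.

**Our Contribution:** The main theorem of [2] asserts a dichotomy between upper estimates and the lower estimate $2^{\sqrt n}$. For DAG-like systems the upper estimate is $n^{2\cdot3^{wd+|T|}}$, with $w$ maximal end components, $d$ counters and $|T|$ transitions. For other systems it is any superpolynomial function. We replace these estimates by limit laws.

- For strongly connected systems, either $f_\theta(n)\sim\gamma(\theta)n^k$ for **every** $\theta$, with computable $\gamma$, or the complexity is at least $2^{\Omega(n)}$ (Theorem 3).
- For **all** VASS MDPs, the optimal tail probability has an effectively approximable limit at every scale $n^k$. This gives exact asymptotics outside a countable set of levels $\theta$ (Theorem 2).
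- Exceptional levels exist. A three-state Markov chain has a counter with median maximum $\sim n^2/(2\ln n)$ (Lemma 18).

**Related Work:** Leroux [10] proved the polynomial/exponential dichotomy for VASS, and Zuleger [12] computed the exact degree for strongly connected VASS. Linear complexity of VASS MDPs is treated in [3, 4]. The strongest earlier statement for strongly connected VASS MDPs is in [1]: the complexity either lies between $n^{k-\varepsilon}$ and $n^{k+\varepsilon}$, with $k$ computable in polynomial time, or is at least $2^{n^{1/2-\varepsilon}}$. Our proofs do not use the results of [1, 2].

Our algorithm for the degrees adapts Zuleger's local copies of counters and the dual constraint systems of [3]. Cancelling random fluctuations by multi-components is an idea of [1, 2]. Smoothing a supersolution by convolution follows Krylov [9], and adding correctors follows the perturbed test function method [6]. Convergence of value functions is known for controlled networks under diffusion scaling [5]. The main new step here is to obtain all correctors at once from the solvability theory of linear differential equations with constant coefficients.

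## 2 Preliminaries

We write $\mathbb N$ for the positive integers. Inequalities between vectors are componentwise, and a scalar added to a vector is added to each component. For vectors $\mathbf s$ and $X$ we put $n^{\mathbf s}X=(n^{s_c}X_c)_c$ and $n^{\mathbf s}=(n^{s_c})_c$, where $n^\infty=\infty$. The symbol $\wedge$ denotes the minimum.

### 2.1 VASS Markov Decision Processes

A *VASS MDP* has finite sets $Q$ of states, $C$ of counters and $T$ of transitions $t=(p_t,\mathbf u_t,q_t)$, where $\mathbf u_t\in\mathbb Z^C$. Every state has an outgoing transition and is either non-deterministic or probabilistic. The transitions leaving a probabilistic state have positive rational probabilities $P(t)$ summing to one.

An *action* is either a single transition leaving a non-deterministic state, with $P(t)=1$, or the set of all transitions leaving a probabilistic state. The set of actions is $A$. An action $a$ has source $p_a$ and mean update $\bar{\mathbf u}_a=\sum_{t\in a}P(t)\mathbf u_t$.

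A configuration $p\mathbf v$ is *terminal* if $\mathbf v$ has a negative entry. For the proofs we allow counter values in $\mathbb R\cup\{\infty\}$, and we let $n\ge1$ be real. A *strategy* chooses actions depending on the history, and it determines a random computation $\pi_0,\pi_1,\dots$

For a function $\varphi$ on configurations and a function $h$ on states, put
$$D_t\varphi(\mathbf v)=\varphi(q_t,\mathbf v+\mathbf u_t)-\varphi(p_t,\mathbf v),\qquad L_a=\sum_{t\in a}P(t)D_t,\qquad \lambda_ah=\sum_{t\in a}P(t)h(q_t)-h(p_a).$$

An *end component* (EC) is a non-empty set of actions whose transitions form a strongly connected graph. A maximal one is a MEC. A *flow* is a vector $\mathbf x\in\mathbb R^A$ with $\sum_ax_a\lambda_a=0$, and its *effect* is $\sum_a x_a\bar{\mathbf u}_a$. Non-negative flows are the multi-components of [2].

We use two standard facts. The supports of non-negative flows are exactly the unions of ECs. If $\lambda_ah=0$ for all actions of an EC, then $h$ is constant on it.

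### 2.2 Failure Time

The *termination complexity* $\mathcal L$ is the number of steps until the first terminal configuration. The *transition complexity* $\mathcal T[t]$ counts the uses of $t$ among these steps. The *counter complexity* $\mathcal C[c]$ is the supremum of the counter $c$ before termination. For such a measure $\mathcal F$ and an initial state $p$, let
$$G(n,y)=\sup_\sigma\mathbb P^\sigma_{p\vec n}[\mathcal F>y],\qquad f_\theta(n)=\inf\{y\in\mathbb N\cup\{0\}: G(n,y)\le1-\theta\}.$$
The failure time of [2] is the maximum of $f_\theta$ over the initial states. Our asymptotic formulas pass to this maximum.

### 2.3 Values

A *payoff* is a function $g$ from configurations to $[0,1]$ that is non-decreasing in the counters and zero on terminal configurations. Its *value* $\operatorname{Val}g$ is the supremum of $\mathbb E\,g(\pi_\tau)$ over all strategies and all bounded stopping times $\tau\le\mathcal L$.

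The value $V=\operatorname{Val}g$ is again a payoff. By dynamic programming, $V\ge g$, and $L_aV\le0$ at non-terminal configurations.

## 3 Exact Asymptotics of VASS MDPs

**Theorem 2.** Fix any VASS MDP, an initial state and $\mathcal F\in\{\mathcal L,\mathcal C[c],\mathcal T[t]\}$.

1. For each $k\in\mathbb N$ there is a non-increasing $G_k:(0,\infty)\to[0,1]$ such that $G(n,xn^k)\to G_k(x)$ at every continuity point $x$. Given rationals $0<x<x'$ and $\eta>0$, one can compute a rational $r$ with $G_k(x')-\eta\le r\le G_k(x)+\eta$.
2. For all but countably many $\theta\in(0,1)$, one of the following holds:
   - $f_\theta(n)\sim\gamma n^k$ for some $k\in\mathbb N$ and $\gamma>0$;
   - $f_\theta(n)\ge2^{\Omega(n)}$, possibly with $f_\theta(n)=\infty$;
   - $\mathcal F=\mathcal T[t]$ and $f_\theta$ is eventually constant.

**Theorem 3.** If the VASS MDP is strongly connected, one of the following holds:

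- there are $k\in\mathbb N$ and a continuous non-decreasing $\gamma:(0,1)\to(0,\infty)$ with $f_\theta(n)\sim\gamma(\theta)n^k$ for every $\theta\in(0,1)$;
- $G(n,2^{\kappa n})\to1$ for some $\kappa>0$.

The case, and the degree $k$, can be determined in polynomial time. For rational $\theta$, the number $\gamma(\theta)$ can be computed to any precision.

**Remark 4.** Without strong connectivity the alternative must depend on $\theta$. Suppose a first state can increment $x$ at will and then toss a fair coin. One outcome leads to a loop moving $x$ into $z$, and the other to a loop decrementing $x$. Then $\mathcal C[z]$ can be made arbitrarily large with probability $1/2$, but from no state is it superlinear with probability tending to one. So for counter complexity the two cases of the main theorem of [2] are not exhaustive as stated.

Sections 4 and 5 find the scale of every counter and action of a strongly connected system, up to constant factors. Section 6 proves convergence. Section 7 combines the MECs and proves both theorems.

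## 4 Strongly Connected VASS MDPs

In Sections 4–6 the system is strongly connected. A MEC may be entered with counters of different magnitudes, so we fix *input degrees* $\iota\in(\mathbb N\cup\{\infty\})^C$.

### 4.1 Pseudo-Algorithm

We maintain degrees $k_c$ and $k_a$ for counters and actions, all initially $\infty$. We put $k_t=k_a$ for $t\in a$. An *$m$-form* is a function
$$R(p,\mathbf v)=h(p)+\sum_cy_c(p)v_c$$
such that $y_c(p_t)=y_c(q_t)$ whenever $k_t+k_c>m$. Thus $D_tR$ is constant if $k_t>m$, and $y_c$ does not depend on the state if $k_c>m$.

**Rule 1** (level $m\ge1$). Let $R$ be an $m$-form such that $L_aR\le0$ if $k_a>m$, $y_c\ge0$ if $k_c>m$, and $y_c=0$ if $\iota_c>m$. Lower to $m$ every $k_a>m$ with $L_aR<0$ and every $k_c>m$ with $y_c>0$.

**Rule 2** (level $m+i$, where $1\le i\le m$). Let $R$ be an $m$-form such that $L_aR=0$ if $k_a>m$, and $y_c=0$ if $k_c>i$. Lower to $m+i$ every $k_a>m+i$ such that $D_tR\neq0$ for some $t\in a$.

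As long as some rule lowers a degree, apply such a rule of least level. Let $\mathbf k$ be the result, and note that $k_c\ge\iota_c$. Let $C_{\rm fin}=\{c:k_c<\infty\}$, and let $H$ be the largest finite number among $1,\iota_c,k_c,k_a$.

**Lemma 5.** The degrees $\mathbf k$ are computed in polynomial time.

*Proof.* Lowering a degree to $\ell$ does not affect rules of level below $\ell$. Hence the levels never decrease, and each degree is lowered at most once.

The hypotheses of the rules change only when $m$ or $i$ passes one of the numbers $1,\iota_c,k_c,k_a,k_a+k_c$. So only these values need to be tried, and each test is a linear program. Each application at most triples the largest finite degree, so all numbers have polynomially many bits. ∎

**Lemma 6.** For every $\eta>0$ one can compute $M$ with the following property. From any configuration with $\vec0\le\mathbf v\le n^{\mathbf k}$ and under any strategy, with probability at least $1-\eta$, up to termination each counter $c$ stays at most $Mn^{k_c}$ and each action $a$ is used at most $Mn^{k_a}$ times.

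*Proof.* We prove the bounds for each intermediate assignment $\mathbf k'$, by induction along the algorithm. Stop the computation when it terminates or violates the bounds already proved for $\mathbf k'$ with error $\eta/2$.

Let $R$ be the form used next. Call a step $t$ *low* if $k'_t\le m$. A low step changes only weights $y_c$ with $k'_c\le m-k'_t$, so $|D_tR|=O(n^{m-k'_t})$. Hence the sum of $|D_tR|$ over all low steps is $O(n^m)$.

For Rule 1, every counter occurring in $R$ has final degree at most $m$, so $R(\pi_0)=O(n^m)$. Also $R\ge-O(n^m)$ throughout. The sum of $D_tR$ over the steps that are not low is therefore a supermartingale bounded below by $-O(n^m)$. So each action with $L_aR<0$ is used $O(n^m)$ times in expectation. By the maximal inequality, $\sup R=O(n^m)$ outside an event of any prescribed probability. This bounds the counters with $y_c>0$.

For Rule 2 we have $|R|=O(n^i)$. The low steps therefore change $R^2$ by $O(n^{m+i})$ in total. For the other actions, $L_a(R^2)=\sum_{t\in a}P(t)(D_tR)^2\ge0$. So each action for which this is positive is used $O(n^{m+i})$ times in expectation.

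Markov's inequality finishes the induction step. All constants are explicit. ∎

### 4.2 Multi-components

Let $A_j=\{a:k_a\ge j\}$. A *$j$-block* is a connected component of the undirected graph on $Q$ formed by the transitions of $A_j$.

**Lemma 7.** For each $j\in\mathbb N$ there is a rational flow $\mathbf x\ge0$ with support $A_j$ such that:

1. if $k_c<j$, its restriction to any $(j-k_c)$-block has effect zero on $c$;
2. if $\iota_c<j\le k_c$, its effect on $c$ is positive.

*Proof.* For $j=1$ this follows from strong connectivity. For $j\ge2$, consider the $(j-1)$-forms with $y_c=0$ whenever $\iota_c\ge j$. Map such a form to the vector with entries $-L_aR$ for $a\in A_j$, and $y_c$ for $\iota_c<j\le k_c$.

Rule 1 no longer applies, so the image contains no non-zero non-negative vector. By Stiemke's lemma there are positive rationals $x_a,z_c$ with $\sum x_aL_aR=\sum z_cy_c$ for all these forms. Now take $R=h(p)$, then $R=\mathbf 1_B(p)v_c$ for a $(j-k_c)$-block $B$, and then $R=v_c$. ∎

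In particular, every block containing an action is an EC. Hence the functionals $\lambda_a$, $a\in A_j$, span all functionals $h\mapsto h(p)-h(q)$ with $p,q$ in one $j$-block.

**A change of coordinates.** Choose a basis $\{\lambda_a:a\in\Pi\}$ of the span of all $\lambda_a$, greedily in order of decreasing degree. Then $\Pi\cap A_j$ gives a basis for the span belonging to $A_j$. By linear independence there is $\chi:Q\to\mathbb Q^C$ with $\lambda_a\chi=-\bar{\mathbf u}_a$ for $a\in\Pi$.

From now until the end of Section 6 we use the counter vector $\mathbf v+\chi(p)$ in state $p$. This preserves $m$-forms and effects of flows, and it gives
$$\bar{\mathbf u}_a=\vec0\qquad(a\in\Pi).$$
The terminal set and the payoffs move by a bounded amount. This is harmless, since our estimates leave margins of order $n$.

**Lemma 8.** Let $i\ge1$, $2i<j$ and $k_t\ge j$. There are rationals $z_a$, indexed by the actions of $A_{j-i}$ in the $(j-2i)$-block of $t$, such that
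$$\sum_az_a\,y(p_a)\,\bar{\mathbf u}_a(c)=y(p_t)\,\mathbf u_t(c)$$
whenever $k_c\le i$ and $y:Q\to\mathbb R$ is constant on $(j-i-k_c)$-blocks.

*Proof.* Consider the $(j-1-i)$-forms with $h=0$ that involve only counters with $k_c\le i$. Rule 2 no longer applies. So on these forms the functional $D_t$ vanishes wherever all $L_a$, $a\in A_{j-i}$, vanish. It is therefore a linear combination of them.

Multiplying such a form by the indicator of a $(j-2i)$-block gives another such form. So the actions outside the block of $t$ can be dropped. ∎

## 5 Lower Bounds

We first show that a bounded monotone supermartingale is almost flat along every action of high degree. Applied to values, this yields strategies. It also provides the compactness needed in Section 6.

### 5.1 Flatness of Supermartingales

Fix $J\in\mathbb N$, a bounded open box $\Omega\subset\mathbb R^C$, and $\mathbf s\in\mathbb N^C$ with
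$$s_c\ge k_c\wedge(J-1),\qquad s_c\ge\iota_c\wedge J.$$
Let $\mathcal S_n$ consist of the functions $\varphi:Q\times n^{\mathbf s}\Omega\to[0,1]$ that are non-decreasing in the counters and satisfy $L_a\varphi\le0$ wherever this is defined. We write $\varphi(p)$ for $\varphi(p,\cdot)$. Derivatives $\partial_c$ and $\partial_{\mathbf u}=\sum_c\mathbf u(c)\partial_c$ are taken with respect to $\mathbf v$, in the sense of distributions.

An expression $w$, linear in $\varphi$, is $O_j$ if for every compact subset of $\Omega$ there are $M,r$ such that
$$\Big|\int w(n^{\mathbf s}X)\,\psi(X)\,dX\Big|\le Mn^{-j}\|\psi\|_{C^r}$$
for all smooth $\psi$ supported in that subset, all large $n$ and all $\varphi\in\mathcal S_n$. Thus $\varphi(p)=O_0$.

Integration by parts and Taylor's formula give the following rules, for fixed $\mathbf u$.

- If $w=O_j$, then $\partial_cw=O_{j+s_c}$ and $w(\cdot+\mathbf u)=w+O_{j+1}$.
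- If $\partial_{\mathbf u}^2w=O_j$, then $w(\cdot+\mathbf u)=w+\partial_{\mathbf u}w+O_j$.

Moreover, if a sum of non-negative terms is $O_j$, then so is each term. To see this, bound $|\psi|$ by $\|\psi\|_\infty$ times a fixed cut-off function.

**Lemma 9.** For $1\le j\le J$:

- **(a)** $\varphi(p)-\varphi(q)=O_j$ if $p$ and $q$ lie in one $j$-block;
- **(b)** $\partial_c\varphi(p)=O_j$ if $k_c\ge j$;
- **(c)** $L_a\varphi$ and $\partial_{\bar{\mathbf u}_a}\varphi(p_a)$ are $O_j$ if $k_a\ge j$;
- **(d)** $D_t\varphi$ and $\partial_{\mathbf u_t}\varphi(p_t)$ are $O_{j/2}$ if $k_t\ge j$.

*Proof.* We use induction on $j$.

**Step 1: second derivatives.** Let $t=(p,\mathbf u,q)$ with $k_t\ge j$, and let $I=\lfloor(j-1)/2\rfloor$. Say that a vector has *weight* $i$ if it is supported on counters with $s_c\ge i$.

For $1\le i\le I$, take $z$ from Lemma 8 and put $\mathbf r_i=\sum_az_a\bar{\mathbf u}_a$. With $y=1$, that lemma shows that $\mathbf u-\mathbf r_i$ vanishes on counters with $k_c\le i$. So it has weight $i+1$. We claim that
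$$\partial_{\mathbf r_i}\varphi(p)=\sum_az_a\,\partial_{\bar{\mathbf u}_a}\varphi(p_a)+O_{j-i}.$$
Compare the two sides counter by counter.

- If $k_c>i$, then (a) at level $j-2i$ gives $\partial_c\varphi(p_a)=\partial_c\varphi(p)+O_{j-2i+s_c}$, and $s_c>i$.
- If $k_c\le i$, then by (a) the function $\partial_c\varphi$ is constant on $(j-i-k_c)$-blocks up to $O_{j-i}$. Lemma 8 then applies.

This proves the claim. By (c) at level $j-i$, it follows that $\partial_{\mathbf r_i}\varphi(p)=O_{j-i}$.

Put $\mathbf r_0=\vec0$, $\mathbf r_{I+1}=\mathbf u$ and $\mathbf w_i=\mathbf r_i-\mathbf r_{i-1}$. Then $\mathbf u=\sum_{i=1}^{I+1}\mathbf w_i$, the vector $\mathbf w_i$ has weight $i$, and $\partial_{\mathbf w_i}\varphi(p)=O_{j-i}$. For $i=I+1$ the last bound follows from the weight, because $I+1\ge j/2$.

Hence $\partial_{\mathbf w_{i'}}\partial_{\mathbf w_i}\varphi(p)=O_{j-i+i'}$, which is $O_j$ for $i\le i'$. Also $\partial_{\mathbf w_i}\varphi(p)=O_{\max(i,\,j-i)}$. Therefore
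$$\partial^2_{\mathbf u}\varphi(p)=O_j,\qquad\partial_{\mathbf u}\varphi(p)=O_{j/2}.$$

**Step 2: linearization.** Since $\varphi(q)-\varphi(p)=O_{j-1}$, translating this difference changes it by $O_j$. With Step 1 we get, for $t\in a\in A_j$,
$$D_t\varphi=\varphi(q_t)-\varphi(p_t)+\partial_{\mathbf u_t}\varphi(p_t)+O_j,\qquad L_a\varphi=\lambda_a\varphi+\partial_{\bar{\mathbf u}_a}\varphi(p_a)+O_j.\tag{1}$$

**Step 3: summing along a flow.** Multiply the second identity by $x_a$ from Lemma 7 and sum over $a$. The terms $\lambda_a\varphi$ cancel. The counters contribute as follows.

- If $k_c<j$, then $\partial_c\varphi$ is constant on $(j-k_c)$-blocks up to $O_j$. By Lemma 7(1) the contribution is $O_j$.
- If $\iota_c\ge j$, then $s_c\ge j$, and the contribution is $O_j$.
- If $\iota_c<j\le k_c$, then $s_c\ge j-1\geq 1$. By (a) at level 1, $\partial_c\varphi$ is independent of the state up to $O_j$.

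So for any state $p$,
$$\sum_{a\in A_j}x_a(-L_a\varphi)+\sum_{\iota_c<j\le k_c}e_c\,\partial_c\varphi(p)=O_j,$$
where $e_c>0$ is the effect of $\mathbf x$ on $c$. All terms are non-negative, so each is $O_j$. This gives (b) and the first half of (c).

For $a\in\Pi\cap A_j$, identity (1) now gives $\lambda_a\varphi=O_j$, which implies (a). The rest of (c), and (d), follow from (1). ∎

The proof uses finitely many rational linear identities and the rules above. So the constants $M,r$ in Lemma 9 are computable.

### 5.2 Pumping the Counters

**Lemma 10.** For all $K\in\mathbb N$ and $\eta>0$ one can compute $\kappa\in(0,1]$ such that the following holds for large $n$ and all states $p,q$. From $p\,n^{\iota\wedge K}$, some strategy reaches a configuration $q\mathbf v$ with $\mathbf v\ge\kappa n^{\mathbf k\wedge K}$, in bounded time and before termination, with probability at least $1-\eta$.

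*Proof.* Put $s^J_c=\max(\iota_c\wedge K,k_c\wedge J)$. Then $\mathbf s^1=\iota\wedge K$ and $\mathbf s^K=\mathbf k\wedge K$. It suffices to pass from $n^{\mathbf s^{J-1}}$ to $\kappa n^{\mathbf s^J}$ for each $2\le J\le K$. These passages can be composed by replacing $n$ with $\kappa n$, and a final random walk to $q$ takes constant expected time.

Let $\mathbf s=\mathbf s^{J-1}$ and $S=\{c:\iota_c<J\le k_c\}$. Let $V$ be the value of the indicator of $\mathbf v\ge\kappa n^{\mathbf s^J}$, where $\kappa\le1/8$. Fix a smooth probability density $\psi$ supported in $(\frac14,\frac12)^C$, and put
$$b(r)=\int V(p,n^{\mathbf s}X+r\mathbf 1_S)\,\psi(X)\,dX\qquad(r\ge0).$$
The translates of $V$ occurring here lie in $\mathcal S_n$ for $\Omega=(\frac18,1)^C$. So Lemma 9(b) gives $b'(r)=O(n^{-J})$, uniformly in $r$ and $\kappa$. Since $b(\kappa n^J)=1$, we get $V(p,n^{\mathbf s})\ge b(0)\ge1-O(\kappa)$. ∎

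Running this strategy on top of an untouched vector $\mathbf v\ge\vec0$ shows that every value $V$ satisfies
$$V(p,\mathbf v+n^{\iota\wedge K})\ge V(q,\mathbf v+\kappa n^{\mathbf k\wedge K})-\eta.\tag{2}$$

**Lemma 11.** For every $\alpha>0$ there is $\kappa>0$ with the following property. Suppose all counters are at least $n$, and those with $\iota_c=\infty$ are at least $2^{\alpha n}$. Then, with probability $1-o(1)$ and before termination, some strategy reaches any prescribed state with all counters at least $n/2$ and those with $k_c=\infty$ at least $2^{\kappa n}$.

The strategy iterates a multi-component in geometrically growing rounds and continually steers the counters of finite degree back to their initial values. The full proof is in Appendix A.1.

## 6 Existence of the Limit

### 6.1 From a Subsequence to All Scales

We use the following theorem of Ehrenpreis, Malgrange and Palamodov; see [11] and [8, Theorems 7.6.13 and 7.6.14].

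**Theorem 12.** Let $\Omega$ be open and convex, and let $\mathsf P$ be a matrix of differential operators with constant coefficients. For smooth $w$, the system $\mathsf P\varphi=w$ has a smooth solution on $\Omega$ if and only if $\Phi w=0$ for every row $\Phi$ of such operators with $\Phi\mathsf P=0$. Linear combinations of exponential-polynomial solutions of $\mathsf P\varphi=0$ are dense in its smooth solutions.

Let $\Lambda_n$ be a matrix of operators on $\Omega$. Suppose each entry is a linear combination of terms, each a product of an integer power of $n$, a derivative, and a translation by a vector $n^{-\mathbf s}\mathbf u$ with $\mathbf s\geq\vec 1$ integral. Taylor's formula gives an asymptotic expansion
$$\Lambda_n\sim n^N\sum_{l\ge0}n^{-l}\mathsf P_l,$$
where $N\ge0$ and the $\mathsf P_l$ have constant coefficients. It is valid on compact sets, uniformly for functions in a bounded subset of $C^\infty(\Omega)$.

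Call a smooth $w$ *attainable* if there are smooth $\varphi^0,\dots,\varphi^N$ with
$$\sum_{i\le j}\mathsf P_{j-i}\varphi^i=0\quad(0\le j<N),\qquad\sum_{i\le N}\mathsf P_{N-i}\varphi^i=w.\tag{3}$$
In that case $\varphi_n=\sum_in^{-i}\varphi^i$ satisfies $\Lambda_n\varphi_n\to w$ locally uniformly, as $n\to\infty$ through **all** real numbers.

**Lemma 13.** Suppose that along **some** sequence $n\to\infty$ the functions $\varphi_n$ are bounded in $C^\infty(\Omega)$ and $\Lambda_n\varphi_n\to w$ in $C^\infty(\Omega)$. Then $w$ is attainable.

*Proof.* By Theorem 12, we must show that $\Phi_Nw=0$ whenever rows $\Phi_0,\dots,\Phi_N$ satisfy $\sum_{j\ge i}\Phi_j\mathsf P_{j-i}=0$ for all $0\le i\le N$.

Put $\Psi_n=\sum_jn^{j-N}\Phi_j$. The coefficient of $n^i$ in the expansion of $\Psi_n\Lambda_n$ is $\sum_{j\ge i}\Phi_j\mathsf P_{j-i}$, which vanishes for every $i\ge0$. Hence $\Psi_n\Lambda_n\varphi_n\to0$ along the sequence. It also converges to $\Phi_Nw$. ∎

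Approximate supermartingales give upper bounds as follows.

**Lemma 14.** Let $\tau$ be a bounded stopping time, no later than termination and the first violation of the bounds of Lemma 6 with constant $M$. Let $\varphi_n$ be a $C^1$ function of the state and the counters in $C_{\rm fin}$, and let $\beta\ge0$. Suppose that:

1. $L_a\varphi_n\le\beta n^{-k_a}$ wherever an action $a$ of finite degree is used before $\tau$;
2. for $q,q',t$ in one $\infty$-block, $\varphi_n(q)-\varphi_n(q')$ and $\partial_{\mathbf u_t}\varphi_n(q)$ are $O(n^{-2H-1})$, uniformly on a box containing the possible counter vectors up to time $\tau$.

Then $\mathbb E\,\varphi_n(\pi_\tau)\le\varphi_n(\pi_0)+|A|(M+1)\beta+o(1)$.

*Proof.* The steps of finite degree contribute at most $|A|(M+1)\beta$ in expectation. They cut the remaining steps into $O(n^H)$ stretches, each inside one $\infty$-block.

On $C_{\rm fin}$, the displacement of a stretch has norm $O(n^H)$ and lies in the span of the updates of its block. Integrating along the straight segment between its endpoints shows that $\varphi_n$ changes by $O(n^{-H-1})$, however long the stretch is. ∎

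### 6.2 Regular Payoffs

A family $(g_n)$ of payoffs is *regular* if for every $\iota$ there is $K\in\mathbb N$ such that
$$\limsup_n g_n(p,n^{\iota}X)\le\liminf_n g_n(p,n^{\iota\wedge K}X')\tag{4}$$
for all $p$ and all $\vec0<X<X'$, the inequalities being strict in every coordinate. Any larger $K$ then works too.

The family is *effectively regular* if, in addition, $K$ is computable and the following is possible. Given rational $X,X'$ and $\eta>0$, one can compute a rational that is at least the left side of (4) minus $\eta$ and at most the right side plus $\eta$.

Both properties are preserved by maxima, rational convex combinations and fixed translations of the counters.

**Lemma 15.** If $(g_n)$ is regular, or effectively regular, then so is $V_n=\operatorname{Val}g_n$. Moreover, on the left side of (4) for $V_n$, the counters with $k_c=\infty$ may be set to $\infty$.

*Proof.* Fix $\iota$. Choose $K\ge4H+2$ such that (4) holds for $(g_n)$ with the degrees $\mathbf k$. Put $\mathbf s=\mathbf k\wedge K$. Fix $p$, $X<X'$ and $\eta>0$. We identify $Z\in\mathbb R^{C_{\rm fin}}$ with its extension by zeros to $C$.

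**Setting up.** Let $Y_c=X_c$ if $\iota_c=k_c<\infty$, and $Y_c=0$ otherwise. Apply (2) with $n$ multiplied by a small constant. This gives $\delta>0$ such that, for large $n$,
$$V_n(p,n^{\iota\wedge K}X')\ge V_n(p,n^{\mathbf s}(Y+5\delta))-\eta.\tag{5}$$

Let $\mathbf v_n$ be $n^\iota X$ with the counters outside $C_{\rm fin}$ set to $\infty$. On $C_{\rm fin}$ we use scaled coordinates $Z$, given by $\mathbf v=n^{\mathbf k}Z$. In these coordinates $\mathbf v_n\to Y$. Choose $M$ such that the bounds of Lemma 6 hold from $p\mathbf v_n$ with probability at least $1-\eta$. Put
$$\mathcal K=[-\delta/2,M+1]^{C_{\rm fin}},\qquad\Omega=(-\delta,\infty)^{C_{\rm fin}}.$$

Cut $\mathcal K$ into finitely many boxes of side at most $\delta$. For each state $q$ and each box with lower corner $Z$, regularity gives a number $b$ with
$$\limsup_n g_n(q,n^{\mathbf k}(Z+2\delta))-\eta\le b\le\liminf_n g_n(q,n^{\mathbf s}(Z+3\delta))+\eta.\tag{6}$$
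We regard $b$ as a step function on $Q\times\mathcal K$.

For a function $\varphi$ on $Q\times\Omega$, let $\Lambda_n\varphi$ have the following components:

- $\varphi$ itself;
- $n^{k_a}L_a\varphi$, for each action of finite degree;
- $n^{2H+1}(\varphi(q)-\varphi(q'))$ and $n^{2H+1}\partial_{\mathbf u_t}\varphi(q)$, for $q,q',t$ in one $\infty$-block.

Here $L_a$ and $\partial_{\mathbf u_t}$ act on the unscaled counters in $C_{\rm fin}$. So $\Lambda_n$ is an operator of the kind considered in Section 6.1.

**Smoothing.** Fix a smooth probability density $\psi$ supported in $(3\delta,4\delta)^C$, and let
$$\tilde V_n(q,Z)=\int V_n(q,n^{\mathbf s}(Z+\xi))\,\psi(\xi)\,d\xi.$$
Apply Lemma 9 with $J=K$ to the translates of $V_n$ by $n^{\mathbf s}Z$, on the box $(2\delta,5\delta)^C$. Derivatives in $Z$ can be moved onto $\psi$. Ignoring the updates outside $C_{\rm fin}$ causes an error $O(n^{-K})$, since $s_c=K$ there.

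Hence for each multi-index $\alpha$ there is $M_\alpha$ such that $|\partial^\alpha\Lambda_n\tilde V_n|\le M_\alpha$ on $\Omega$ for large $n$. Also $n^{k_a}L_a\tilde V_n\le o(1)$ for each action of finite degree.

Call $w$ *feasible* if it is attainable, satisfies $|\partial^\alpha w|\le M_\alpha$ for all $\alpha$, and its components of the first two kinds, denoted $\varphi$ and $w_a$, satisfy
$$w_a\le0,\qquad\varphi\ge0,\qquad\varphi\ge b-\eta\ \text{ on }\mathcal K.$$
Let $\omega$ be the infimum of $\varphi(p,Y)$ over feasible $w$. We show that
$$\limsup_nV_n(p,\mathbf v_n)-4\eta\ \le\ \omega\ \le\ \liminf_nV_n(p,n^{\iota\wedge K}X')+\eta.\tag{7}$$

**The right inequality.** Take a sequence of $n$ realizing the lower limit. By the Arzelà–Ascoli theorem, $\Lambda_n\tilde V_n$ converges in $C^\infty(\Omega)$ along a subsequence. The limit is attainable by Lemma 13. It is feasible by $V_n\ge g_n$ and (6). Finally, $\tilde V_n(p,Y)\le V_n(p,n^{\mathbf s}(Y+5\delta))$, and (5) applies.

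**The left inequality.** Let $w$ be feasible. Then (3) gives functions $\varphi_n$, for all $n$, with $\Lambda_n\varphi_n\to w$ uniformly on $\mathcal K$. They satisfy the hypotheses of Lemma 14 with $\beta=o(1)$.

By (6), for large $n$ the payoff at any configuration with scaled position in $\mathcal K$ is at most $b+2\eta\le\varphi+3\eta$. Take any strategy and bounded stopping time, and stop earlier if a bound of Lemma 6 is violated. This loses at most $\eta$. Lemma 14 now gives $V_n(p,\mathbf v_n)\le\varphi(p,Y)+4\eta+o(1)$.

Since $\eta$ is arbitrary, (7) proves regularity. The effective version is proved in Appendix A.2. ∎

### 6.3 No Plateaus

To treat every level $\theta$, we show that the limit cannot be constant on an interval, except at the values $0$ and $1$. Let $\iota=\vec1$, suppose $k=k_c<\infty$, and fix $x>0$. Let $g_n$ be the indicator of the non-terminal configurations with $v_c>xn^k$. This family is effectively regular, with $K=k+1$. Put $V_n=\operatorname{Val}g_n$.

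**Lemma 16.** If $V_n(p,\lambda\vec n)\to\rho$ for all $\lambda$ in a neighbourhood of $1$, then $\rho\in\{0,1\}$.

*Proof.* Suppose $0<\rho<1$. Let $U$ be $V_n$ with the counters outside $C_{\rm fin}$ set to $\infty$. Put $U^+(q,\mathbf v)=U(q,\mathbf v+\zeta n)$ for a small $\zeta>0$. By the last sentence of Lemma 15, both $U(p,\vec n)$ and $U^+(p,\vec n)$ tend to $\rho$.

**The two values stay close.** Choose a strategy and a bounded stopping time $\tau$ from $p\vec n$, with those counters infinite, such that $\mathbb E\,g_n(\pi_\tau)=\rho-o(1)$. Both $U$ and $U^+$ are supermartingales up to $\tau$. So every stopping time $\tau'\le\tau$ satisfies
$$\mathbb E\,U^+(\pi_{\tau'})\le\rho+o(1),\qquad\mathbb E\,U(\pi_{\tau'})\ge\rho-o(1).$$
Fix an integer $N$ and put $\beta=2^{-N}$. Since $U^+\ge U$, with probability $1-o(1)$ we have $U^+-U\le\beta$ at all times up to $\tau$.

**Small local oscillation.** Let $K=4H+2$ and $\mathbf s=\mathbf k\wedge K$. Split half of the reserve $\zeta n$ into $N$ equal parts. Run the strategy of Lemma 10, with error $1/2$, on one part after another until an attempt succeeds. An attempt is abandoned when its part or its time is exhausted, and the other half of the reserve absorbs the overshoots. This gives
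$$U^+(q,\mathbf v)\ge U(q',\mathbf v+\nu^{\mathbf s})-\beta,\qquad\nu=\kappa n/N,$$
for all $q'$ and all non-terminal $q\mathbf v$, where $\kappa\le 1$ does not depend on $N$.

Let $\Omega=(\frac12,1)^C$. At a non-terminal $q\mathbf v$ with $U^+-U\le\beta$, for all $q'$, all $\xi\in\Omega$ and large $n$,
$$U(q,\mathbf v)-\beta\le U(q',\mathbf v+\nu^{\mathbf s}\xi)\le U(q,\mathbf v)+2\beta.$$
The left inequality holds because one can walk from $q'$ to $q$ using the extra $\nu/2$ in each counter.

Put $\tilde U(q,\mathbf v)=\int U(q,\mathbf v+\nu^{\mathbf s}\xi)\psi(\xi)\,d\xi$, for a fixed smooth probability density $\psi$ supported in $\Omega$. At the configurations just considered, $(U(\cdot,\mathbf v+\cdot)-U(q,\mathbf v)+\beta)/(3\beta)$ belongs to $\mathcal S_\nu$. So Lemma 9(d) gives
$$|D_t\tilde U(\mathbf v)|\le M'\beta\,\nu^{-k_t/2}\qquad(k_t<\infty),$$
with $M'$ independent of $N$.

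**The contradiction.** Let $\varphi_n=(\max(\tilde U-\rho,0))^2$. Since $L_a\tilde U\le0$, at these configurations
$$L_a\varphi_n\le\sum_{t\in a}P(t)(D_t\tilde U)^2\le M'^2\beta^2(N/\kappa)^H\,n^{-k_a}.$$
Hypothesis 2 of Lemma 14 follows from Lemma 9 applied to the translates of $U$.

Stop at $\tau$, or earlier when $U^+-U>\beta$ or when a bound of Lemma 6 with error $\rho/2$ is violated. With probability at least $\rho/2-o(1)$ we stop at $\tau$ with $g_n=1$, and then $\tilde U=1$. Initially $\tilde U\le\rho+\beta+o(1)$. Letting $n\to\infty$ in Lemma 14 gives
$$\tfrac12\rho(1-\rho)^2\le M''\,4^{-N}N^H,$$
with $M''$ independent of $N$. This fails for large $N$. ∎

## 7 General VASS MDPs

Call an action *transient* if it lies in no MEC. No non-negative flow uses such an action. So Farkas' lemma gives $h$ with $\lambda_ah\le0$ for all actions and $\lambda_ah\le-1$ for the transient ones. Under every strategy, the expected number of transient actions is therefore at most $E=\max h-\min h$.

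For $\mathcal F=\mathcal L$ or $\mathcal T[t]$, add a counter $c$ that is incremented by the counted transitions. Then $\mathcal C[c]-n\in\{\mathcal F-1,\mathcal F\}$. We therefore treat $\mathcal F=\mathcal C[c]$, and return to the shift by $n$ at the end.

### 7.1 Proof of Theorem 2

Let $g_n$ be the indicator of the non-terminal configurations with $v_c>x'n^k$, and let $V_n=\operatorname{Val}g_n$. Let $V^m_n$ be the value when at most $m$ transient actions are allowed, with $V_n^{-1}=0$. Then $0\le V_n-V_n^m\le E/m$ for $m\ge1$.

At non-terminal configurations put
$$g^m_n(q,\mathbf v)=\max\Big(g_n(q,\mathbf v),\ \max_{a\text{ transient},\,p_a=q}\ \sum_{t\in a}P(t)V_n^{m-1}(q_t,\mathbf v+\mathbf u_t)\Big).$$
Outside the MECs, $V^m_n=g^m_n$. On a MEC, $V^m_n$ is the value of $g_n^m$ within that MEC. By Lemma 15 and induction, every family $(V^m_n)$ is effectively regular.

Let $x<x'$. Apply (4) with $\iota=\vec1$, $X=\vec1$ and $X'=\lambda\vec1$, where $\lambda>1$ is rational and $\lambda^k\le x'/x$. On the right side, restrict to those $n$ for which $\lambda n$ is an integer. Letting $m\to\infty$ gives
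$$\limsup_nG(n,x'n^k)\le\liminf_nG(n,xn^k).$$
So $G_k(x)=\limsup_nG(n,xn^k)$ is a limit at each of its continuity points. Choosing $m\ge2E/\eta$ gives the algorithm. This proves part 1.

Put $\rho_k=G_k(0+)$, so that $\rho_1=1$. The next lemma shows that no probability is lost between consecutive scales.

**Lemma 17.** We have $\lim_{x\to\infty}G_k(x)=\rho_{k+1}$. For every $\rho<\rho_\infty:=\lim_k\rho_k$ there is $\kappa>0$ with $\liminf_nG(n,2^{\kappa n})>\rho$.

*Proof.* For $k\in\mathbb N\cup\{\infty\}$ we define numbers $W^m_k(q,\iota)$, starting from $W_k^{-1}=0$. Let $B$ be the MEC of $q$, and let $\iota'$ be the counter degrees that Section 4.1 computes for $B$ from $\iota$. If $q$ lies in no MEC, take $B=\{q\}$ and $\iota'=\iota$.

If $\iota'_c\ge k$, put $W^m_k(q,\iota)=1$. Otherwise let it be the maximum of $\sum_{t\in a}P(t)W_k^{m-1}(q_t,\iota')$ over the transient actions with source in $B$, or $0$ if there are none. Three statements follow by induction on $m$, for every $\eta>0$.

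- From $\mathbf v\le n^\iota$, the probability that $c$ exceeds $Mn^k$ using at most $m$ transient actions is at most $W^m_{k+1}(q,\iota)+\eta$, for large $M$. Indeed, by Lemma 6 the counters are $O(n^{\iota'})$ until $B$ is left, except with arbitrarily small probability.
- From $n^{\iota\wedge K}$ with $K\geq k$, some strategy reaches $v_c\ge\kappa n^k$ with probability at least $W^m_k(q,\iota)-\eta$, for small $\kappa$ and large $n$. Use Lemma 10 in $B$, and then take a maximizing action.
- From a configuration as in Lemma 11, some strategy reaches $v_c\ge2^{\kappa n}$ with probability at least $W^m_\infty(q,\iota)-o(1)$, for small $\kappa$. Use Lemma 11 in the same way.

In each induction step, $n$ is replaced by a constant multiple of itself.

Now evaluate at $(p,\vec1)$. The first two statements give
$$\lim_{x\to\infty}G_k(x)\le W^m_{k+1}+E/m\le\rho_{k+1}+E/m.$$
Let $m\to\infty$, and note that $G_k(x)\ge\rho_{k+1}$ trivially. This proves the first claim.

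For fixed $m$, only finitely many degree vectors occur, so $W^m_k=W^m_\infty$ for large $k$. Hence $\rho_\infty\le W^m_\infty+E/m$, and the third statement proves the second claim. ∎

Exclude those $\theta$ for which $1-\theta$ equals some $\rho_k$, or $\rho_\infty$, or a value that some $G_k$ takes on an interval. These are countably many.

If $1-\theta<\rho_\infty$, then $f_\theta(n)\ge2^{\Omega(n)}$. Otherwise $\rho_{k+1}<1-\theta<\rho_k$ for some $k$. Then there is $\gamma>0$ such that $G_k>1-\theta$ on $(0,\gamma)$ and $G_k<1-\theta$ on $(\gamma,\infty)$. Part 1 gives $f_\theta(n)\sim\gamma n^k$.

It remains to undo the shift by $n$. It matters only for $k=1$, where it replaces $\gamma$ by $\gamma-1$, and we must check positivity.

- We always have $\mathcal L=\Omega(n)$.
- Let $t$ lie in a MEC whose maximal reachability probability is $\rho$. If $1-\theta>\rho$, then $f_\theta=0$. If $1-\theta<\rho$, go to the MEC and play uniformly at random in it for $\Theta(n)$ steps. The law of large numbers gives $f_\theta(n)=\Omega(n)$.
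- If $t$ lies in no MEC, then $f_\theta$ is bounded and non-decreasing, so it is eventually constant. ∎

### 7.2 Proof of Theorem 3

Compute $\mathbf k$ for $\iota=\vec1$, using Lemma 5. If $k_c=\infty$, Lemma 11 gives the second case.

Otherwise let $k=k_c$. Lemmas 10 and 6 give $G_k(0+)=1$ and $\lim_{x\to\infty}G_k(x)=0$. Suppose $G_k$ were equal to $\rho\in(0,1)$ on an open interval containing $x$. Then $V_n(p,\lambda\vec n)\to\rho$ for $\lambda$ near $1$, contradicting Lemma 16.

So $G_k$ crosses each level $1-\theta$ at a unique point $\gamma(\theta)$, and $f_\theta(n)\sim\gamma(\theta)n^k$. The function $\gamma$ is non-decreasing. It is continuous, because a jump of $\gamma$ would be a plateau of $G_k$. The shift by $n$ is handled as above.

Finally, by Theorem 2(1), both $x<\gamma(\theta)$ and $x>\gamma(\theta)$ are semi-decidable for rational $x$ and $\theta$. Hence $\gamma(\theta)$ is computable. ∎

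### 7.3 Exceptional Levels

**Lemma 18.** There is a VASS Markov chain with three states and a counter $z$ for which $\mathcal C[z]$ has $f_{1/2}(n)\sim n^2/(2\ln n)$.

*Proof.* The initial state tosses a fair coin and moves to one of two states, each of which loops forever. In the first, $z$ performs a symmetric random walk. In the second, another counter performs a symmetric random walk and $z$ is incremented at every step.

Let $\tau$ be the time such a walk needs to descend by $n+1$. By the gambler's ruin formula, for integers $y\ge n$,
$$G(n,y)=\tfrac12\cdot\tfrac{n+1}{y+2}+\tfrac12\,\mathbb P[\tau>y-n+1].$$
So $G(n,y)\le\frac12$ if and only if $\mathbb P[\tau\le y-n+1]\ge\frac{n+1}{y+2}$.

Let $y\sim bn^2/\ln n$. By the reflection principle and Stirling's formula, the left side is $n^{-1/(2b)+o(1)}$. The right side is $n^{-1+o(1)}$. So for large $n$ the inequality holds if $b>\frac12$ and fails if $b<\frac12$. ∎

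## 8 Conclusion

In a strongly connected VASS MDP, every polynomially bounded failure time has an exact degree and a computable leading coefficient, at every probability level. In arbitrary VASS MDPs, limit laws exist at all polynomial scales. Exact asymptotics then hold outside a countable set of levels, and this restriction cannot be removed.

Our proof gives no rate of convergence and no complexity bound for approximating $\gamma(\theta)$. Both questions remain open.

## A Full Proofs

### A.1 Proof of Lemma 11

We use the coordinates of Section 4.2. Let $C_+=\{c:\iota_c<\infty=k_c\}$. If this set is empty, it suffices to walk to the prescribed state.

Otherwise apply Lemmas 7 and 8 with $j=3H+1$ and $i=H$. All blocks occurring there are $\infty$-blocks. For each $\infty$-block $B$ containing an action, let $\mathbf x^B$ be the restriction of $\mathbf x$ to $B$. Let $W_B$ be the span of the mean updates of $B$, restricted to $C_{\rm fin}$. Then $\mathbf x^B$ has effect zero on $C_{\rm fin}$, and every update of $B$, restricted to $C_{\rm fin}$, lies in $W_B$.

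Fix a state $r_B\in B$. Scale $\mathbf x$ so that its effect on each counter of $C_+$ is at least $4$ and each $m_B=\sum_{p_a=r_B}x_a$ is an integer.

**Batches.** For $a\in B$, the functional $\lambda_a$ is a combination of the $\lambda_b$ with $b\in\Pi\cap B$, and these actions have mean update zero. So $\bar{\mathbf u}_a$ is the effect of a signed flow on $B$. Hence there is a linear map $\mathbf w\mapsto\mathbf z^{\mathbf w}$ from $W_B$ to signed flows on $B$ such that $\mathbf z^{\mathbf w}$ has effect $\mathbf w$ on $C_{\rm fin}$. Subtracting a multiple of $\mathbf x^B$, we may assume that $\mathbf z^{\mathbf w}$ has total zero at $r_B$.

Choose $\beta>0$ so that for $|\mathbf w|\le\beta$ we have $\mathbf x^B+\mathbf z^{\mathbf w}\ge\mathbf x^B/2$, and the effect of $\mathbf z^{\mathbf w}$ has norm at most $1/|Q|$.

A *batch* consists of $m_B$ excursions from $r_B$ to $r_B$, with actions chosen in proportion to $\mathbf x^B+\mathbf z^{\mathbf w}$. Its expected effect is the effect of this flow. Its length has exponential tails, uniformly in $\mathbf w$.

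Let $Z_B\in W_B$ be the total effect on $C_{\rm fin}$ of all earlier batches in $B$. The next batch uses $\mathbf w=-\beta Z_B/|Z_B|$, or $\mathbf w=\vec0$ if $Z_B=\vec0$. For the Euclidean norm,
$$|Z+\xi|\le|Z|+\langle Z/|Z|,\xi\rangle+|\xi|^2/(2|Z|).$$
So $|Z_B|$ has drift at most $-\beta/2$ when it is large. As in [7], for small $b>0$ it follows that
$$\mathbb E\big[e^{b|Z_B+\xi|}\mid Z_B\big]\le\rho\,e^{b|Z_B|}+O(1)$$
for some $\rho<1$, where $\xi$ is the effect of the next batch. Thus $\mathbb E\,e^{b|Z_B|}$ is bounded, independently of the number of batches.

**Rounds.** Fix a small $\zeta>0$, and then a much smaller $\zeta'>0$. In round $r=0,\dots,\lfloor\zeta'n\rfloor$, walk to each $r_B$ in turn and perform $N_r=\lceil\zeta n(1+\zeta)^r\rceil$ batches there. At the end, walk to the prescribed state. The total number of batches is $O(ne^{\zeta'n})$.

Exponential Markov inequalities and a union bound show that, with probability $1-o(1)$, all of the following hold.

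- The walks have total length at most $\zeta n$.
- Every batch has length at most $\zeta n$, and $|Z_B|\le\zeta n$ after every batch.
- In each series of $N_r$ batches, every partial sum of the effects is within $N_r/|Q|$ of the sum of their conditional expectations.

On this event the counters in $C_{\rm fin}$ stay within $O(\zeta n)$ of their initial values. The counters with $\iota_c=\infty$ lose $O(n^2e^{\zeta'n})$, which is at most $2^{\alpha n}/2$.

Apart from the walks, round $r$ adds at least $(4-1-1)N_r=2N_r$ to each counter of $C_+$. So such a counter starts round $r$ with at least
$$n-O(\zeta n)+2n\big((1+\zeta)^r-1\big)\ge\tfrac34n(1+\zeta)^r.$$
During the round it drops by at most $O(N_r)=O(\zeta n(1+\zeta)^r)$. For small $\zeta$ it therefore stays above $\frac12n(1+\zeta)^r$, and it ends at $2^{\Omega(n)}$. ∎

### A.2 The Effective Part of Lemma 15

Suppose $(g_n)$ is effectively regular and $X,X',\eta$ are rational. We can compute rational choices of $\delta$, $M$, the boxes, $b$, the operators $\mathsf P_l$ and the bounds $M_\alpha$. For $\psi$ we take a standard bump function. We run two searches.

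**Lower certificates.** Represent $w$ by the numbers $\partial^\alpha w(Z)$ at rational points $Z\in\Omega$. Feasibility is then described by a recursively enumerable system of rational linear constraints:

- the bounds $|\partial^\alpha w(Z)|\le M_\alpha$;
- the first-order Taylor inequalities for each $\partial^\alpha w$ between pairs of points, with remainders bounded through the $M_\alpha$;
- the conditions $w_a\le0$, $\varphi\ge0$ and $\varphi\ge b-\eta$;
- the equations $\Phi_Nw=0$ from the proof of Lemma 13, for rational rows $\Phi_0,\dots,\Phi_N$.

The first two groups ensure that a solution extends to a smooth function with these derivatives. Rational rows suffice in the last group because the $\mathsf P_l$ are rational.

All unknowns range over compact intervals. So $r<\omega$ holds if and only if some finite subsystem, together with $\varphi(p,Y)\le r$, is infeasible. This is semi-decidable by linear programming.

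**Upper certificates.** A certificate for $r$ is a tuple of rational polynomials $\varphi^0,\dots,\varphi^N$ that solves the equations (3) with $j<N$, and for which the resulting $w$ satisfies $\varphi(p,Y)<r$ and, on $\mathcal K$,
$$w_a<\frac{\eta}{|A|(M+1)},\qquad\varphi>-\eta,\qquad\varphi>b-2\eta.$$
These conditions are decidable in the first-order theory of the reals. The proof of the left inequality in (7) shows that a certificate implies $\limsup_nV_n(p,\mathbf v_n)\le r+7\eta$.

A certificate exists for every $r>\omega$. Take a feasible $w$ with $\varphi(p,Y)<r$, and a smooth solution of (3). By Theorem 12, this solution can be approximated in $C^\infty(\Omega)$ by entire solutions of the equations with $j<N$.

Give $Z_c$ the weight $k_c$. Each component of $\Lambda_n$ is a power of $n$ times a power series in the operators $n^{-k_c}\partial/\partial Z_c$. So each row of $\mathsf P_l$ is homogeneous, of weighted order $l$ plus a constant depending only on the row. Consequently, keeping in $\varphi^i$ only the Taylor terms of weight at most $\mu-i$ turns an entire solution into a polynomial solution. These polynomial solutions converge to the entire one as $\mu\to\infty$.

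Take real parts, and use that rational solutions are dense among real polynomial solutions of bounded degree. This yields a certificate, since all the required inequalities are strict.

**Combining the searches.** Run both searches until they produce some $r'<\omega$ and a certificate for some $r<r'+\eta$. This eventually happens, and by (7),
$$\limsup_nV_n(p,n^\iota X)-7\eta\le r\le\liminf_nV_n(p,n^{\iota\wedge K}X')+2\eta.$$
Since $\eta$ was arbitrary, $(V_n)$ is effectively regular. ∎
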